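\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\db{\bar\partial}

\begin{document}

\title{\bf Boundary Layers and the Zigzag Condition for Graphene in Curved Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tight-binding Hamiltonian of graphene on the part of a honeycomb lattice that lies in a bounded domain, with the dangling atoms removed. We show that its continuum limit is a Dirac operator with zigzag boundary conditions, whose type changes when the tangent crosses an armchair direction. This confirms a prediction of Akhmerov and Beenakker. The result covers every piecewise analytic Lipschitz domain without armchair sides, and almost every rotation of a piecewise $C^2$ Lipschitz domain. For smooth domains we also find the asymptotic number of edge states, and we prove that the spectrum of the limit operator is the whole real line.
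\end{abstract}

\section{Introduction}

This paper identifies the limit, as $\e\to0$, of the nearest-neighbor Hamiltonian
\begin{equation}\label{H}
(H_\e\psi)(x)=\frac1{3\e}\sum_{y\in\Lambda_\e,\ |y-x|=\e}\psi(y),\qquad x\in\Lambda_\e,
\end{equation}
on a graphene flake $\Lambda_\e$ with bond length $\e$ that fills a planar domain $\Omega$. Away from the boundary the limit is a Dirac operator. The problem is to find the boundary condition when $\partial\Omega$ is curved, and so cuts the lattice without any periodicity.

We identify $\R^2$ with $\C$ and set
$$
e_j=e^{2\pi i(j-1)/3},\qquad \LL=\Z(e_1-e_2)+\Z(e_1-e_3),\qquad A=\LL-e_1,\qquad B=\LL+e_1 .
$$
The honeycomb lattice is $A\cup B$. The neighbors of $b\in B$ are the three points $b+e_j\in A$, and the hexagons are the sets $\{c\pm e_j: j=1,2,3\}$ with $c\in\LL$. By a \emph{flake} we mean a set $\Lambda_\e\subset\e(A\cup B)\cap\Omega$ with two properties:
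\begin{itemize}
\item[(F1)] it contains every hexagon of the scaled lattice whose six vertices lie in $\Omega$;
\item[(F2)] each of its atoms has at least two of its three lattice neighbors in $\Omega$.
\end{itemize}
The usual construction is to cut the lattice along $\partial\Omega$ and then delete, once or repeatedly, the atoms left with fewer than two neighbors. This produces a flake. So does the union of the hexagons in (F1).

Our standing assumption is that $\Omega$ is a bounded Lipschitz domain whose boundary is $C^2$ outside finitely many corners. At a smooth point we write the outward normal as $n=e^{i\vartheta}$, and we put
\begin{equation}\label{Gamma}
\Gamma_A=\{\cos3\vartheta>0\},\qquad \Gamma_B=\{\cos3\vartheta<0\}.
\end{equation}
At the other smooth points the tangent is parallel to a bond. These are the \emph{armchair} points. A unit vector is called \emph{rational} if it is orthogonal to a nonzero vector of $\LL$. Armchair normals are rational. We assume the following.
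\begin{itemize}
\item[(H)] Apart from the interior points of straight segments lying in $\Gamma_A\cup\Gamma_B$, only countably many points of $\partial\Omega$ have a rational normal.
\end{itemize}
Condition (H) holds if $\Omega$ is strictly convex, and if $\partial\Omega$ is piecewise analytic and contains no armchair segment. By Sard's theorem for the function $\vartheta$, it also holds for almost every rotation of any $\Omega$.

Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. We say that $u\in L^2(\Omega)$ \emph{vanishes on} $\Gamma\subset\partial\Omega$ if its extension by zero belongs to $H^1$ near each point of $\Gamma$. The effective operator is $\cD=\cD_+\oplus\cD_-$ on $L^2(\Omega;\C^4)$, where
\begin{equation}\label{Dirac}
\cD_+(u,v)=(-\partial v,\ \db u),\qquad \cD_-(u,v)=(-\db v,\ \partial u).
\end{equation}
The domain of $\cD_\pm$ consists of the pairs $(u,v)\in L^2(\Omega;\C^2)$ for which the expression in (\ref{Dirac}) belongs to $L^2(\Omega;\C^2)$ and
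\begin{equation}\label{BC}
u\text{ vanishes on }\Gamma_A,\qquad v\text{ vanishes on }\Gamma_B .
\end{equation}

To compare $H_\e$ with $\cD$, fix a period parallelogram $Q$ of $\LL$, so that $|Q|=3\sqrt3/2$, and use the norm $\|\psi\|^2=\e^2|Q|\sum_x|\psi(x)|^2$ on the scaled lattice. Let $K=(0,\frac{4\pi}{3\sqrt3})$ be the Dirac point. For $f=(f_A^+,f_B^+,f_A^-,f_B^-)\in L^2(\Omega;\C^4)$, extended by zero, define
\begin{equation}\label{J}
(J_\e f)(x)=\sum_\pm\frac{e^{\pm iK\cdot x/\e}}{\e^2|Q|}\int_{x+\e Q}f^\pm_X\qquad\text{for }x\in\Lambda_\e\cap\e X,\quad X\in\{A,B\}.
\end{equation}
These maps are asymptotically isometric, in the sense that $\|J_\e f\|\to\|f\|$.

\begin{theorem}\label{main-1}
Suppose that $\Omega$ satisfies {\rm(H)}, and let $\Lambda_\e$ be any family of flakes in $\Omega$. Then $\cD$ is self-adjoint. Moreover, for every bounded continuous $F:\R\to\C$ and every $f\in L^2(\Omega;\C^4)$,
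\begin{equation}\label{conv}
\lim_{\e\to0}\big\|F(H_\e)J_\e f-J_\e F(\cD)f\big\|=0 .
\end{equation}
\end{theorem}

In particular the resolvents and the unitary groups converge. In the limit the boundary does not couple the two valleys $\pm K$.

Boundary conditions for the two simplest straight edges, zigzag and armchair, were derived by Brey and Fertig \cite{BF}; the states localized at a zigzag edge are discussed in \cite{NFDD}. Akhmerov and Beenakker \cite{AB} analyzed straight periodic edges of arbitrary rational direction, terminated with as few broken bonds as possible. They found the zigzag condition in every direction except the armchair ones, and concluded that it is the generic boundary condition for graphene. They also computed the density of edge states per unit length. Wimmer, Akhmerov and Guinea \cite{WAG} integrated this density along the boundary of a quantum dot and compared the result with numerical spectra.

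On the mathematical side, the Dirac dynamics in the whole plane was justified for honeycomb Schr\"odinger operators by Fefferman and Weinstein \cite{FW}. Fefferman, Fliss and Weinstein \cite{FFW} classified the zero-energy edge states of the tight-binding model cut along a rational line. Dirac operators on domains have been studied with the boundary condition prescribed in advance; see \cite{Schmidt,BFSV}. To our knowledge, a boundary condition has not previously been derived from (\ref{H}) for any curved domain, or for an edge of irrational direction.

Our second result is the formula for the number of edge states proposed in \cite{AB,WAG}. Let $N_\e(I)$ be the number of eigenvalues of $H_\e$ in $I$, counted with multiplicity.

\begin{theorem}\label{main-2}
Suppose that $\partial\Omega$ is $C^2$ and that only countably many of its points have a rational normal. Then for any family of flakes and every $\lambda>0$,
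\begin{equation}\label{count}
\lim_{\e\to0}\e\,N_\e([-\lambda,\lambda])=\frac{2}{3\sqrt3}\int_{\partial\Omega}\min_j|e_j\cdot n|\,d\sigma .
\end{equation}
\end{theorem}

If the same component of $(u,v)$ vanishes on the whole boundary, the nonzero spectrum of the Dirac operator is discrete \cite{Schmidt}. On a smooth boundary, however, both $\Gamma_A$ and $\Gamma_B$ are present, and the outcome is quite different.

\begin{theorem}\label{main-3}
Under the assumptions of Theorem \ref{main-2}, the spectrum of $\cD$ is $\R$. Consequently $N_\e(I)\to\infty$ as $\e\to0$, for every nonempty open interval $I$.
\end{theorem}

Thus the energy levels of a circular flake, for example, do not approach a discrete set.

The plan of the proof comes from the work of Shen and Zhuge \cite{SZ} on oscillating Neumann data, which builds on \cite{GM,AKMP}. There the boundary is replaced by a tangent plane, and estimates are transferred between the quasi-periodic half-space problem and a lifted problem with a continuous normal variable. An $L^2$ estimate weighted by a negative power of the distance to the boundary then controls the effect of tilting the plane. We use the lifting and the weighted estimate for the same purposes. The main difference is that our half-plane problem has no coercive variational formulation, so its basic estimate must come from another source.

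In Section 2 we show that near $\Gamma_A$ the $A$-atoms of a flake stop at a greater depth than the $B$-atoms. In Section 3 we prove that, for an irrational half-plane, \emph{any} positive difference of depths is enough to control the equations lost in the cut by those that remain. The lifted problem is a Wiener--Hopf equation whose symbol is a sum of three exponentials. This symbol is not bounded away from zero, so the classical theory for almost periodic symbols \cite{CD} does not apply. We show instead that its complex zeros are dense enough for the sampling theorem of Duffin and Schaeffer \cite{DS}. The link between such operators and nonharmonic Fourier series is well known \cite{HNP}, and the count of zeros by the angles of a triangle goes back to Bohl \cite{Bohl1,Bohl2}.

In Section 4 a weighted estimate carries the half-plane inequality to curved boundaries. This gives (\ref{BC}) outside a closed countable set, which is shown in Section 5 to be removable. No Diophantine condition is needed. Theorems \ref{main-1}, \ref{main-2} and \ref{main-3} are proved in Sections 6, 7 and 8.

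We do not obtain a rate in (\ref{conv}). Nor do we treat armchair segments, along which the valleys are coupled \cite{BF}, or cuts that keep their dangling atoms. For the latter the difference of depths is zero, which is the excluded endpoint in the sampling theorem.

The letters $C$ and $c$ denote positive constants independent of $\e$. The map $x\mapsto-x$ exchanges $A$ with $B$ and $\Gamma_A$ with $\Gamma_B$. Each statement below therefore has a mirror image, which we use without further proof.

\section{Preliminaries}

Functions on a subset of the lattice are extended by zero. For $u$ defined on $A$, respectively on $\e A$, let
$$
Du(b)=\sum_j u(b+e_j)\quad(b\in B),\qquad D_\e u(b)=\frac1{3\e}\sum_j u(b+\e e_j)\quad(b\in\e B).
$$
On the unscaled lattice $\|\cdot\|$ is the usual $\ell^2$ norm. In both cases $\|\cdot\|_S$ is the norm taken over the sites in $S$. Write $\Lambda_\e^X=\Lambda_\e\cap\e X$. If $u$ and $v$ are the restrictions of $\psi$ to $\Lambda^A_\e$ and $\Lambda^B_\e$, then
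\begin{equation}\label{block}
H_\e\psi=D_\e^*v\ \text{ on }\Lambda_\e^A,\qquad H_\e\psi=D_\e u\ \text{ on }\Lambda_\e^B .
\end{equation}
The function $D_\e u$ also takes nonzero values at $B$-sites just outside the flake, and $H_\e$ does not see them. Our task is to estimate these values.

The symbol of $D$ is $p(\xi)=\sum_je^{i\xi\cdot e_j}$. Its modulus is periodic with respect to $\LL^*=\{k:k\cdot\LL\subset2\pi\Z\}$. Note that $e^{iK\cdot e_j}=e_j$. Three unit vectors add up to zero only if they form an equilateral triangle, so $p$ vanishes exactly on $\pm K+\LL^*$. Its differential at $\pm K$ is $\xi\mapsto\frac{3i}2(\xi_1\pm i\xi_2)$, which is invertible. Hence
\begin{equation}\label{symbol}
|p(\xi)|\ge c\,\mathrm{dist}(\xi,\pm K+\LL^*).
\end{equation}
For $\varphi\in C_0^\infty(\R^2)$, Taylor's formula gives
\begin{equation}\label{Taylor}
\begin{aligned}
D_\e(e^{iK\cdot x/\e}\varphi)&=e^{iK\cdot x/\e}\,\db\varphi+O(\e),\\
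D_\e^*(e^{iK\cdot x/\e}\varphi)&=-e^{iK\cdot x/\e}\,\partial\varphi+O(\e).
\end{aligned}
\end{equation}
The same formulas hold for $-K$, with $\partial$ and $\db$ exchanged. If $\chi,\widetilde\chi\in C_0^\infty(\R^2)$ and $\widetilde\chi=1$ near the support of $\chi$, then for small $\e$,
\begin{equation}\label{comm}
\|D_\e(\chi u)-\chi D_\e u\|\le C\|\widetilde\chi u\| .
\end{equation}

\begin{lemma}\label{compact}
For each $\tau>0$ there is a subspace of $\ell^2(\e A\cap\Omega)$, with codimension bounded independently of $\e\in(0,1)$, on which $\|u\|\le\tau\|D_\e u\|$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Fourier projection in $\ell^2(\e A)$ onto the set $\{\xi\in\R^2/\LL^*:|p(\xi)|\le6\e/\tau\}$. By (\ref{symbol}) this set has measure at most $C\e^2\tau^{-2}$. The compression of $\Pi$ to the $O(\e^{-2})$ sites in $\Omega$ therefore has trace at most $C\tau^{-2}$, and at most $2C\tau^{-2}$ eigenvalues larger than $1/2$. If $u$ is orthogonal to the corresponding eigenvectors, then $\|u\|^2\le2\|u-\Pi u\|^2\le\frac12\tau^2\|D_\e u\|^2$.
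\end{proof}

We next locate the edge of a flake. Let $t(x)$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For $x$ near a smooth part of $\partial\Omega$, let $\bar x$ be the nearest boundary point. On the smooth part of $\partial\Omega$ define the continuous functions
$$
\mu=\min_j|e_j\cdot n|,\qquad d_A=\mu\,1_{\Gamma_A},\qquad d_B=\mu\,1_{\Gamma_B}.
$$

\begin{lemma}\label{shape}
Let $S$ be a compact set of smooth points of $\partial\Omega$. For small $\e$, for $X\in\{A,B\}$, and for $x\in\e X$ in a fixed neighborhood of $S$,
\begin{equation}\label{sandwich}
t(x)>\e d_X(\bar x)+C\e^2\ \Longrightarrow\ x\in\Lambda_\e\ \Longrightarrow\ t(x)>\e d_X(\bar x)-C\e^2 .
\end{equation}
If $S$ lies in the interior of a straight segment, one may take $C=0$.
\end{lemma}

\begin{proof}
Only the case $|t(x)|\le3\e$ needs an argument. Let $\nu=-n(\bar x)$ and $\nu_j=e_j\cdot\nu$. For $|w|\le2$ we have $t(x+\e w)=t(x)+\e w\cdot\nu+O(\e^2)$, with no error near a straight segment. By symmetry we may assume that $\cos3\vartheta=-4\nu_1\nu_2\nu_3\ge0$ at $\bar x$. After relabeling,
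$$
\nu_2\ge\nu_3=\mu\ge0,\qquad\nu_1=-\nu_2-\nu_3,\qquad d_A(\bar x)=\mu,\qquad d_B(\bar x)=0 .
$$

Let $x\in\e B$. The second implication holds because $\Lambda_\e\subset\Omega$. The point $x$ is a vertex of the hexagon $\{x+\e(-e_1\pm e_j)\}$, and $(-e_1\pm e_j)\cdot\nu\ge0$. So the first implication follows from (F1).

Let $x\in\e A$. If $x\in\Lambda_\e$, then by (F2) one of the points $x-\e e_2$, $x-\e e_3$ lies in $\Omega$. This gives the second implication. The point $x$ is a vertex of the hexagon $\{x+\e(e_2\pm e_j)\}$, and $(e_2\pm e_j)\cdot\nu\ge\nu_2+\nu_1=-\mu$. This gives the first.
\end{proof}

\section{Lattice problems in a half-plane}

In this section $\nu$ is a unit vector, $\nu^\perp=i\nu$, and $\nu_j=e_j\cdot\nu$. We fix $s_0\in\R$ and write $s(x)=x\cdot\nu-s_0$. Our aim is the following estimate.

\begin{theorem}\label{half}
Assume that either
\begin{itemize}
\item[\rm(i)] $\nu$ is irrational and $h>0$; or
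\item[\rm(ii)] $\nu$ is rational, $\nu_1\nu_2\nu_3<0$ and $h=\min_j|\nu_j|$.
\end{itemize}
Then every finitely supported function $u$ on $A\cap\{s>h\}$ satisfies
\begin{equation}\label{half-est}
\|Du\|\le C\|Du\|_{\{s>0\}},
\end{equation}
where $C$ depends only on $\nu$ and $h$.
\end{theorem}

We start with the zeros of the symbol along a complex line,
$$
P(\zeta)=p(\zeta\nu)=\sum_je^{i\nu_j\zeta},\qquad\zeta\in\C .
$$

\begin{lemma}\label{zeros}
Let $\nu$ be irrational and $0<2\pi\varrho<\max_j\nu_j$. Then there are constants $\delta,L>0$ and zeros $\zeta_k=x_k-iy_k$, $k\in\Z$, of $P$ such that
\begin{equation}\label{zeros-0}
|x_k-k/\varrho|\le L,\qquad x_{k+1}-x_k\ge\delta,\qquad\delta\le y_k\le L .
\end{equation}
\end{lemma}

\begin{proof}
The $\nu_j$ are distinct, and we label them so that $\nu_1>\nu_2>\nu_3$. The three terms of $P(x-iy)$ have moduli $r_j=e^{\nu_jy}$. The ratio $(r_2+r_3)/r_1$ is strictly decreasing in $y$. It equals $2$ at $y=0$ and equals $1$ at some $y_*>0$. For $0\le y<y_*$ the $r_j$ are thus the sides of a nondegenerate triangle. Let $\alpha_j(y)$ be the angle opposite to $r_j$. These angles are smooth on $[0,y_*)$ and equal $\pi/3$ at $y=0$, while $(\alpha_1,\alpha_2,\alpha_3)\to(\pi,0,0)$ as $y\to y_*$. Therefore the function $\Theta=\sum_j\nu_j\alpha_j$ satisfies
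$$
\Theta(0)=0,\qquad\lim_{y\to y_*}\Theta(y)=\pi\nu_1>2\pi^2\varrho .
$$
We may choose a finite union $Y\subset(0,y_*)$ of compact intervals, on which $\Theta'\ne0$, so that
\begin{equation}\label{Y}
\int_Y|\Theta'|\,dy>2\pi^2\varrho .
\end{equation}

On the torus $\R^2/(2\pi\Z)^2$ consider
$$
w=(\nu_2-\nu_1,\ \nu_3-\nu_1),\qquad\gamma(y)=(\pi-\alpha_3(y),\ \alpha_2(y)-\pi).
$$
Since $r_1=r_2e^{-i\alpha_3}+r_3e^{i\alpha_2}$, we have
\begin{equation}\label{hit}
P(x-iy)=0\quad\text{whenever }xw=\pm\gamma(y)\ \text{ on the torus}.
\end{equation}
The map $\gamma$ is injective, because the angles determine $r_2/r_1$. The sets $\gamma(Y)$ and $-\gamma(Y)$ are disjoint, because $0<\pi-\alpha_3<\pi$. Also, as $\sum_j\alpha_j'=0$,
$$
\det(w,\gamma')=(\nu_2-\nu_1)\alpha_2'+(\nu_3-\nu_1)\alpha_3'=\Theta' .
$$
Thus $\Sigma=\gamma(Y)\cup(-\gamma(Y))$ is a finite union of disjoint compact arcs transversal to $w$. For some $\delta>0$ the map $(q,x)\mapsto q+xw$ is then injective on $\Sigma\times[0,\delta]$. Its image is Jordan measurable and has area $2\delta\int_Y|\Theta'|$.

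It follows that the times $x$ with $xw\in\Sigma$ are $\delta$-separated. The components of $w$ are rationally independent, since $\nu$ is irrational. By the Kronecker--Weyl theorem, the number of such times in an interval of length $L$ is
$$
L\Big\{\frac{2}{(2\pi)^2}\int_Y|\Theta'|+o(1)\Big\}\qquad\text{as }L\to\infty,
$$
uniformly in the position of the interval. By (\ref{Y}) we may fix a large $L$, with $\varrho L$ an integer, for which this number is at least $\varrho L$. Keep exactly $\varrho L$ times in each interval $[jL,(j+1)L)$, $j\in\Z$, and list them in increasing order, with $x_0$ the first one in $[0,L)$. By (\ref{hit}) each $x_k$ is the real part of a zero with $y_k\in Y$. After decreasing $\delta$ and increasing $L$, we obtain (\ref{zeros-0}).
\end{proof}

Write $\widehat f(\zeta)=\int f(r)e^{-i\zeta r}dr$. We use the following theorem \cite[Theorem I]{DS}. Let $\{\zeta_k\}_{k\in\Z}$ be complex numbers with $\sup_k|\zeta_k-k/\varrho|<\infty$ and $\inf_{k\ne l}|\zeta_k-\zeta_l|>0$. If $I$ is an interval of length less than $2\pi\varrho$, then
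\begin{equation}\label{DS}
\int_I|f|^2\le C\sum_k|\widehat f(\zeta_k)|^2\qquad\text{for all }f\in L^2(\R)\text{ supported in }I .
\end{equation}
This yields the estimate for the lifted problem.

\begin{prop}\label{lifted}
Let $\nu$ be irrational and $h>0$. Suppose that $U\in L^2(\R)$ has compact support in $[h,\infty)$, and let $g(r)=\sum_jU(r+\nu_j)$. Then
\begin{equation}\label{lifted-0}
\int_{-\infty}^0|g|^2\le C\int_0^\infty|g|^2,
\end{equation}
where $C$ depends only on $\nu$ and $h$.
\end{prop}

\begin{proof}
Let $\nu_*=\max_j\nu_j$. Write $g=g_0+g_1$, where $g_1=g1_{(0,\infty)}$. If $h\ge\nu_*$, then $g_0=0$. Otherwise $g_0$ is supported in $[h-\nu_*,0]$. Choose $\varrho$ with $\nu_*-h<2\pi\varrho<\nu_*$, and let $\zeta_k$ be given by Lemma \ref{zeros}. Since $\widehat g=P\widehat U$ and $\widehat U$ is entire, $\widehat g_0(\zeta_k)=-\widehat g_1(\zeta_k)$.

The discs of radius $\delta/2$ centered at the $\zeta_k$ are disjoint and lie in the strip $-L-\delta<\mathrm{Im}\,\zeta<0$. By (\ref{DS}), the mean value inequality and Plancherel's theorem,
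$$
\int|g_0|^2\le C\sum_k|\widehat g_1(\zeta_k)|^2\le C\int_0^{L+\delta}\!\!\int_\R|\widehat g_1(x-iy)|^2\,dx\,dy\le C\int|g_1|^2 .\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{half}]
(i) For $\eta>0$ let $I_x=(s(x)-\eta,s(x)]$, and put $U=\sum_au(a)1_{I_a}$. Then
$$
\sum_jU(r+\nu_j)=\sum_bDu(b)\,1_{I_b}(r).
$$
Only finitely many sites occur, and $s$ is injective on $B$. So for small $\eta$ the intervals $I_b$ are disjoint, those with $s(b)>0$ lie in $(0,\infty)$, and $U$ is supported in $[h,\infty)$. Now (\ref{half-est}) is (\ref{lifted-0}) divided by $\eta$.

(ii) Label the bonds so that $\nu_1<0<\nu_3\le\nu_2$; thus $h=\nu_3$. Let $\LL\cdot\nu=\delta\Z$ with $\delta>0$. Then $\nu_2-\nu_3=m\delta$ and $\nu_2-\nu_1=l\delta$, where $m$ and $l$ are coprime integers and $l>2m\ge0$. The function $Du$ is supported in $\{s>-m\delta\}$, so we may assume that $m\ge1$.

The $B$-sites in $\{s>-m\delta\}$ form rows parallel to $\nu^\perp$. Number them $k=0,1,\dots$ by increasing $s$. The rows in $\{s\le0\}$ are those with $k<m$. For $\xi\in\R$ put
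$$
g_k=\sum_{b\in\text{row }k}Du(b)\,e^{-i\xi b\cdot\nu^\perp},\qquad G(Z)=\sum_{k\ge0}g_kZ^k=G_0(Z)+G_1(Z),
$$
where $G_0$ contains the terms with $k<m$. If $a-e_2$ lies in row $k$, then $a-e_3$ and $a-e_1$ lie in rows $k+m$ and $k+l$. Hence $G$ is divisible by the trinomial
$$
c_1Z^l+c_3Z^m+c_2,\qquad c_j=e^{i\xi e_j\cdot\nu^\perp}.
$$

We recall a theorem of Bohl \cite{Bohl1} (see also \cite{TW}) for such a trinomial. Suppose that $r^l$, $r^m$ and $1$ are the sides of a nondegenerate triangle, and let $\omega_1,\omega_2$ be the angles opposite to the first two. Then the number of roots in $|Z|<r$, with multiplicity, equals the number of integers in a certain open interval of length $(l\omega_1+m\omega_2)/\pi$. As $r\to1$ this length tends to $(l+m)/3>m$. So there is $r<1$, independent of $\xi$, such that $G$ is divisible by a monic polynomial $q$ of degree $m$ whose roots lie in $|Z|<r$.

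Thus $-G_0$ is the remainder of $G_1$ modulo $q$, that is,
$$
G_0(Z)=-\frac1{2\pi i}\int_{|W|=1}\frac{q(W)-q(Z)}{W-Z}\,\frac{G_1(W)}{q(W)}\,dW .
$$
Since $|q|\ge(1-r)^m$ on the unit circle, we get $\sum_{k<m}|g_k|^2\le C\sum_{k\ge m}|g_k|^2$, uniformly in $\xi$. Taking the mean value in $\xi$ gives (\ref{half-est}).
\end{proof}

\section{Weighted estimates near a curved boundary}

Let $\phi:\R\to\R$ be a Lipschitz function with constant $\kappa\le1/6$, and let
$$
\rho(x)=x\cdot\nu-\phi(x\cdot\nu^\perp).
$$
We first control $u$, weighted by the inverse distance to the graph of $\phi$, by the full norm of $Du$.

\begin{lemma}\label{Hardy}
If $u$ is a finitely supported function on $A\cap\{\rho>0\}$, then
\begin{equation}\label{Hardy-0}
\sum_a\frac{|u(a)|^2}{(1+\rho(a))^2}\le C\|Du\|^2,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Choose $j$ with $e_j\cdot\nu\ge1/2$ and let $m=3e_j\in\LL$. Since $K\cdot m\in2\pi\Z$, (\ref{symbol}) gives $|e^{i\xi\cdot m}-1|\le C|p(\xi)|$. By Plancherel's theorem, $\|u(\cdot+m)-u\|\le C\|Du\|$.

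Next, $\rho(x+m)-\rho(x)\ge\frac32-3\kappa\ge1$. Enumerate each line $a+\Z m$ so that $k=1$ is its first site in $\{\rho>0\}$. Then $1+\rho\ge k$ at the $k$th site, and $u_0=0$. Apply Hardy's inequality $\sum_{k\ge1}k^{-2}|u_k|^2\le4\sum_{k\ge1}|u_k-u_{k-1}|^2$ and sum over the lines.
\end{proof}

The next theorem shows that the half-plane estimate survives a small tilting or bending of the boundary.

\begin{theorem}\label{graph}
Let $\nu$ be irrational and $h>0$. There exist $\kappa_0,C>0$, depending only on $\nu$ and $h$, such that if $\kappa\le\kappa_0$, then
$$
\|Du\|\le C\|Du\|_{\{\rho>0\}}
$$
for every finitely supported function $u$ on $A\cap\{\rho>h\}$.
\end{theorem}

\begin{proof}
Let $R\ge10$. Put $\theta(r)=\cos(\pi r/2)$ for $|r|\le1$, and $\theta(r)=0$ otherwise. Let $\ell(r)$ be equal to $1$ for $r\le2$, to $1-\log(r/2)/\log R$ for $2\le r\le2R$, and to $0$ for $r\ge2R$. Define
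$$
\eta_k(x)=\theta\big(R^{-2}x\cdot\nu^\perp-k\big)\,\ell(\rho(x)),\qquad k\in\Z .
$$
Then $\sum_k\eta_k^2\le1$, with equality on $\{\rho\le0\}$. If $a$ and $b$ are neighbors and $\rho(a)>0$, then
$$
\sum_k|\eta_k(a)-\eta_k(b)|^2\le\frac{C}{(\log R)^2(1+\rho(a))^2}+\frac{C}{R^4}1_{\{\rho(a)\le2R\}}\le\frac{C}{(\log R)^2(1+\rho(a))^2}.
$$
It follows from Lemma \ref{Hardy} that
\begin{equation}\label{IMS}
\sum_k\|D(\eta_ku)-\eta_kDu\|^2\le\frac{C}{(\log R)^2}\|Du\|^2 .
\end{equation}

Suppose that $\kappa(R^2+1)\le h/4$, and let $s_k(x)=x\cdot\nu-\phi(kR^2)-h/4$. Both $\eta_ku$ and $D(\eta_ku)$ are supported in the strip $|x\cdot\nu^\perp-kR^2|\le R^2+1$. In this strip $\rho-h/2\le s_k\le\rho$. So $\eta_ku$ is supported in $\{s_k>h/2\}$, and Theorem \ref{half}(i) gives
$$
\|D(\eta_ku)\|\le C\|D(\eta_ku)\|_{\{s_k>0\}}\le C\|D(\eta_ku)\|_{\{\rho>0\}} .
$$
We square, sum in $k$, and use (\ref{IMS}) on both sides. The result is
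$$
\|Du\|^2_{\{\rho\le0\}}=\sum_k\|\eta_kDu\|^2_{\{\rho\le0\}}\le C\|Du\|^2_{\{\rho>0\}}+\frac{C}{(\log R)^2}\|Du\|^2,
$$
where $C$ depends only on $\nu$ and $h$. Fix $R$ so large that the last term can be absorbed, and then choose $\kappa_0$.
\end{proof}

We now return to the flakes. A family of sets $\cB_\e\subset\e B$ will be called \emph{coercive at} $x_0\in\partial\Omega$ if there are an open set $O\ni x_0$ and a constant $C$ such that
\begin{equation}\label{coercive}
\|D_\e u\|\le C\|D_\e u\|_{\cB_\e}
\end{equation}
for all small $\e$ and all $u$ supported in $\Lambda_\e^A\cap O$. The points at which a given family is coercive form an open subset of $\partial\Omega$.

\begin{prop}\label{local}
Let $x_0$ be a smooth point with irrational normal, and let $\sigma<d_A(x_0)$. Suppose that for small $\e$ the set $\cB_\e$ contains all $b\in\e B$ with $t(b)>\e\sigma$ that lie in a fixed neighborhood of $x_0$. Then $\cB_\e$ is coercive at $x_0$.
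\end{prop}

\begin{proof}
Choose $\sigma<\sigma_0<\sigma_1<\sigma_2<d_A(x_0)$. By Lemma \ref{shape}, near $x_0$ we have $\Lambda^A_\e\subset\{t>\e\sigma_2\}$. Let $\nu=-n(x_0)$. For any $\kappa>0$, the domain $\Omega$ agrees near $x_0$ with $\{\rho>0\}$ for some function $\phi$ with Lipschitz constant $\kappa$. Near $x_0$ the functions $t$ and $\rho$ have the same sign, and $|t|\le|\rho|\le\sqrt{1+\kappa^2}\,|t|$. Hence, if $\kappa$ is small,
$$
\{t>\e\sigma_2\}\subset\{\rho>\e\sigma_1\}\quad\text{and}\quad\{\rho>\e\sigma_0\}\subset\{t>\e\sigma\}\qquad\text{near }x_0 .
$$
Rescale by $\e^{-1}$ and apply Theorem \ref{graph}, with $h=\sigma_1-\sigma_0$, to the function $r\mapsto\e^{-1}\phi(\e r)+\sigma_0$.
\end{proof}

\begin{theorem}\label{flake}
If $\Omega$ satisfies {\rm(H)}, then $\Lambda_\e^B$ is coercive at all but countably many points of $\Gamma_A$.
\end{theorem}

\begin{proof}
Let $x_0\in\Gamma_A$. Then $d_A(x_0)>0$, and $d_B=0$ near $x_0$. If $n(x_0)$ is irrational, use Lemma \ref{shape} and Proposition \ref{local} with $\sigma=d_A(x_0)/2$. If $x_0$ is interior to a straight segment with rational normal, use Lemma \ref{shape} with $C=0$ and Theorem \ref{half}(ii). By (H), only countably many points remain.
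\end{proof}

\section{The effective operator}

Both the self-adjointness of $\cD$ and the removal of the exceptional points in Theorem \ref{flake} rest on the following form of Green's identity.

\begin{lemma}\label{Green}
Let $E\subset\partial\Omega$ be closed and countable. Suppose that $u,v,\db u,\partial v\in L^2(\Omega)$, and that at each point of $\partial\Omega\setminus E$ at least one of $u$, $v$ vanishes, in the sense of Section 1. Then
\begin{equation}\label{Green-0}
\int_\Omega\big(\db u\,\overline v+u\,\overline{\partial v}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=1_\Omega\,u\overline v$, and let $G$ be the integrand in (\ref{Green-0}), extended by zero. Both functions belong to $L^1(\R^2)$ and have compact support. It suffices to prove that $\db F=G$ in $\R^2$.

Let $\chi$ be a test function supported in a small neighborhood of a point of $\overline\Omega\setminus E$. Then $\chi u$ or $\chi\overline v$ belongs to $H_0^1(\Omega)$. At boundary points this is the hypothesis, and at interior points it follows from the ellipticity of $\db$. Approximating that function by elements of $C_0^\infty(\Omega)$, we obtain $\int(F\db\chi+G\chi)=0$. So the support of $\db F-G$ is a closed subset of $E$. If it is not empty, it has an isolated point, since $E$ is countable. We take this point to be the origin.

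Let $W=\frac1{\pi z}*G$. The function $F-W$ is integrable and holomorphic in a punctured disc about $0$. Hence $F-W=c_0/z+$ (a holomorphic function) there. By dominated convergence,
$$
\frac1r\int_{|z|<r}|W|\le C\int|G(w)|\min\Big(1,\frac r{|w|}\Big)\,dw\to0\qquad\text{as }r\to0 .
$$
On the other hand, $F=0$ in an exterior cone with vertex at $0$. The integral of $|c_0/z|$ over the part of this cone in $|z|<r$ is a positive multiple of $|c_0|r$. Therefore $c_0=0$. This means that $\db F=G$ near $0$, which is a contradiction.
\end{proof}

\begin{theorem}\label{sa}
Suppose that $\Omega$ satisfies {\rm(H)}. Then $\cD_\pm$ is self-adjoint. Its domain does not change if the conditions {\rm(\ref{BC})} are imposed only outside a closed countable subset of $\partial\Omega$.
\end{theorem}

\begin{proof}
Complex conjugation exchanges $\cD_+$ and $\cD_-$, so we consider only $\cD_+$. By (H), the set $\partial\Omega\setminus(\Gamma_A\cup\Gamma_B)$ is closed and countable. Let $\cD'\supset\cD_+$ be the operator defined by the weaker boundary conditions. If $(u,v)$ and $(u',v')$ belong to its domain, then Lemma \ref{Green} applies to the pairs $(u,v')$ and $(u',v)$. This shows that $\cD'$ is symmetric. In particular $\cD'\subset\cD_+^*$.

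Conversely, let $(u,v)$ be in the domain of $\cD_+^*$. Test functions in $C_0^\infty(\Omega)$ show that $\db u,\partial v\in L^2(\Omega)$. Let $O$ be a disc with $O\cap\partial\Omega\subset\Gamma_A$. For $\varphi\in C_0^\infty(O)$ the pair $(0,\varphi|_\Omega)$ is in the domain of $\cD_+$. Hence $|\int_\Omega u\,\overline{\partial\varphi}|\le C\|\varphi\|_{L^2}$. Thus $\db(1_\Omega u)\in L^2(O)$, and so $1_\Omega u\in H^1_{\rm loc}(O)$. In the same way $v$ vanishes on $\Gamma_B$. We conclude that $\cD_+^*\subset\cD_+\subset\cD'\subset\cD_+^*$.
\end{proof}

\section{Proof of Theorem \ref{main-1}}

Self-adjointness was proved in Theorem \ref{sa}. By Jensen's inequality $\|J_\e\|\le2$. Moreover,
\begin{equation}\label{iso}
\langle J_\e f,J_\e g\rangle\to\langle f,g\rangle\qquad\text{for }f,g\in L^2(\Omega;\C^4).
\end{equation}
Indeed, by density we may take $f,g\in C_0^\infty(\Omega;\C^4)$. The terms belonging to the same valley are then Riemann sums, up to $o(1)$. The other terms contain $e^{\pm2iK\cdot x/\e}$, which is periodic with mean zero on each sublattice, and they tend to zero.

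Fix $z\in\C\setminus\R$ and $f\in L^2(\Omega;\C^4)$, and let $\psi_\e=(H_\e-z)^{-1}J_\e f$. Both $\psi_\e$ and $H_\e\psi_\e$ are bounded in norm. Along a subsequence, $J_\e^*\psi_\e$ converges weakly in $L^2$ to some $\Psi=(u^+,v^+,u^-,v^-)$. Let $u_\e$ and $v_\e$ be the restrictions of $\psi_\e$ to the two sublattices. For $\varphi\in C_0^\infty(\R^2)$,
\begin{equation}\label{weak}
\langle u_\e,e^{\pm iK\cdot x/\e}\varphi\rangle\to\int_\Omega u^\pm\overline\varphi,\qquad
\langle v_\e,e^{\pm iK\cdot x/\e}\varphi\rangle\to\int_\Omega v^\pm\overline\varphi .
\end{equation}
Take $\varphi\in C_0^\infty(\Omega)$ and use (\ref{block}), (\ref{Taylor}) and (\ref{iso}). This gives $(\cD-z)\Psi=f$ in $\Omega$, in the sense of distributions.

To find the boundary condition, let $\Lambda_\e^B$ be coercive at $x_0\in\Gamma_A$, with $O$ as in (\ref{coercive}). For $\chi\in C_0^\infty(O)$, by (\ref{comm}) and (\ref{block}),
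$$
\|D_\e(\chi u_\e)\|\le C\|D_\e(\chi u_\e)\|_{\Lambda_\e^B}\le C\big\{\|H_\e\psi_\e\|+\|\psi_\e\|\big\}\le C .
$$
The norm on the left is taken over all of $\e B$. We may therefore pair with $e^{iK\cdot x/\e}\varphi$ for any $\varphi\in C_0^\infty(\R^2)$. By (\ref{Taylor}) and (\ref{weak}),
$$
\Big|\int_\Omega\chi u^+\,\overline{\partial\varphi}\Big|\le C\|\varphi\|_{L^2(\R^2)} .
$$
Hence $\db(\chi1_\Omega u^+)\in L^2(\R^2)$, and so $\chi1_\Omega u^+\in H^1(\R^2)$. The same argument with $-K$ applies to $u^-$. By Theorem \ref{flake} and its mirror image, $\Psi$ satisfies (\ref{BC}) outside a closed countable set. By Theorem \ref{sa}, $\Psi=(\cD-z)^{-1}f$. As the limit is unique, the whole family $J_\e^*\psi_\e$ converges weakly.

The convergence is in fact strong. Since $H_\e$ and $\cD$ are self-adjoint,
$$
-\mathrm{Im}\,z\,\|\psi_\e\|^2=\mathrm{Im}\,\langle f,J_\e^*\psi_\e\rangle\to\mathrm{Im}\,\langle f,\Psi\rangle=-\mathrm{Im}\,z\,\|\Psi\|^2 .
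$$
Together with (\ref{iso}) this gives
$$
\|\psi_\e-J_\e\Psi\|^2=\|\psi_\e\|^2-2\,\mathrm{Re}\,\langle J_\e^*\psi_\e,\Psi\rangle+\|J_\e\Psi\|^2\to0,
$$
which is (\ref{conv}) for $F(\lambda)=(\lambda-z)^{-1}$.

The continuous functions $F$ that vanish at infinity and satisfy (\ref{conv}) for all $f$ form a closed algebra. By the Stone--Weierstrass theorem, this algebra contains every continuous function vanishing at infinity. Finally, let $F$ be bounded and continuous, and let $G(\lambda)=(\lambda-i)^{-1}$. Applying the result to $G$ and to $FG$, we obtain (\ref{conv}) for $f$ in the range of $G(\cD)$. This range is dense, and the proof is complete.

\section{The number of edge states}

In this section and the next, $\Omega$ is as in Theorem \ref{main-2}. For $\gamma\in C(\partial\Omega)$ and small $\e$, let
$$
\Omega_\e[\gamma]=\{x:t(x)>\e\gamma(\bar x)\}.
$$
This makes sense because $\bar x$ is needed only where $|t(x)|\le\e\|\gamma\|_\infty$. We first count the lattice points in such a set, by the standard method of Poisson summation.

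\begin{lemma}\label{lattice}
For $X\in\{A,B\}$ and $\gamma\in C(\partial\Omega)$,
$$
|Q|\cdot\#\big(\e X\cap\Omega_\e[\gamma]\big)=\e^{-2}|\Omega|-\e^{-1}\int_{\partial\Omega}\gamma\,d\sigma+o(\e^{-1}).
$$
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a smooth function supported in the unit disc with integral one, and let $\varphi_r=r^{-2}\varphi(\cdot/r)$. Fix $\eta>0$. For small $\e$,
$$
1_{\Omega_\e[\gamma+2\eta]}*\varphi_{\eta\e}\le1_{\Omega_\e[\gamma]}\le1_{\Omega_\e[\gamma-2\eta]}*\varphi_{\eta\e} .
$$
Let $\gamma'=\gamma\pm2\eta$ and $x_*\in X$. By Poisson's formula,
$$
|Q|\sum_{x\in\e X}1_{\Omega_\e[\gamma']}*\varphi_{\eta\e}(x)=\e^{-2}\sum_{k\in\LL^*}e^{ik\cdot x_*}\,\widehat\varphi(\eta k)\int_{\Omega_\e[\gamma']}e^{-ik\cdot x/\e}\,dx .
$$
For $k=0$ the integral is $|\Omega|-\e\int\gamma'\,d\sigma+O(\e^2)$. For $k\ne0$, use the divergence theorem in $\Omega$ and normal coordinates near $\partial\Omega$. The integral becomes
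$$
\e\int_{\partial\Omega}\Big\{\frac{ik\cdot n}{|k|^2}-\int_0^{\gamma'(y)}e^{irk\cdot n}\,dr\Big\}e^{-ik\cdot y/\e}\,d\sigma(y)+O(\e^2),
$$
uniformly in $k$. The derivative of $k\cdot y$ along $\partial\Omega$ vanishes only where $n$ is rational. Hence the image of $d\sigma$ under $y\mapsto k\cdot y$ is absolutely continuous, and the last expression is $o(\e)$ by the Riemann--Lebesgue lemma. It is also $O(\e)$ uniformly in $k$. So the terms with $k\ne0$ contribute $o(\e^{-1})$ in total, by dominated convergence. Now let $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
By (\ref{block}) the operator $H_\e^2$ preserves each sublattice. Thus $N_\e([-\lambda,\lambda])=N_A+N_B$, where $N_A$ is the largest dimension of a subspace of $\ell^2(\Lambda_\e^A)$ on which
\begin{equation}\label{low}
\|D_\e u\|_{\Lambda^B_\e}\le\lambda\|u\|,
\end{equation}
and $N_B$ is its mirror image. Since $d_A+d_B=\mu$ and $|Q|=3\sqrt3/2$, it suffices to show that
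\begin{equation}\label{goal}
\e|Q|N_A\to\int_{\partial\Omega}d_B\,d\sigma .
\end{equation}

Fix $\eta\in(0,1)$. Below, the constant in $O(\eta)$ depends only on $\Omega$, while $C$ may depend on $\eta$ and $\lambda$. Let
$$
\cB'=\e B\cap\Omega_\e[d_A-\eta],\qquad\cB''=\cB'\cap\Lambda_\e^B .
$$
Since $d_Ad_B=0$, we have $\max(d_B,d_A-\eta)=d_A+d_B+O(\eta)$. By Lemmas \ref{shape} and \ref{lattice}, for small $\e$,
\begin{equation}\label{numbers}
\begin{aligned}
\e|Q|\cdot\#(\cB'\setminus\Lambda_\e^B)&=\int_{\partial\Omega}d_B\,d\sigma+O(\eta),\\
\e|Q|\big(\#\Lambda_\e^A-\#\cB''\big)&=\int_{\partial\Omega}d_B\,d\sigma+O(\eta).
\end{aligned}
\end{equation}

Let $\Sigma$ consist of the points of $\partial\Omega$ at which $\cB'$ is not coercive, together with the points of $\{d_A\ge\eta\}$ at which $\cB''$ is not coercive. This set is compact.By Proposition \ref{local}, applied with $\sigma=d_A(x_0)-\eta/2$, it contains only points with rational normal, so it is countable. Cover $\Sigma$ by a finite union $W$ of open discs whose radii add up to at most $\eta$, and put
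$$
\cE=\{b\in\e B:|t(b)|\le2\e,\ \bar b\in W\}.
$$
Then $\e\,\#\cE=O(\eta)$ for small $\e$.

\medskip\noindent{\bf Upper bound.} Suppose that $u\in\ell^2(\Lambda_\e^A)$ satisfies (\ref{low}), and that $D_\e u=0$ on $(\cB'\setminus\Lambda_\e^B)\cup\cE$. Then $\|D_\e u\|_{\cB'}\le\lambda\|u\|$. If $b\notin\cB'$ and $D_\e u(b)\ne0$, then $|t(b)|\le\e$ and $\bar b\in\partial\Omega\setminus W$.

Choose finitely many $\chi_k\in C_0^\infty(O_k)$ such that (\ref{coercive}) holds for $\cB'$ in each $O_k$, and the interiors of the sets $\{\chi_k=1\}$ cover $\partial\Omega\setminus W$. For small $\e$, each site $b$ as above satisfies $D_\e u(b)=D_\e(\chi_ku)(b)$ for some $k$. By (\ref{coercive}) and (\ref{comm}),
$$
\|D_\e u\|\le\|D_\e u\|_{\cB'}+\sum_k\|D_\e(\chi_ku)\|\le C\|u\| .
$$
By Lemma \ref{compact}, a space of such functions has dimension at most $C$. Therefore
\begin{equation}\label{upper}
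N_A\le\#(\cB'\setminus\Lambda_\e^B)+\#\cE+C .
\end{equation}

\noindent{\bf Lower bound.} Let $V$ be the space of all $u\in\ell^2(\Lambda_\e^A)$ with $D_\e u=0$ on $\cB''\cup\cE$. If $u\in V$, $b\in\Lambda_\e^B$ and $D_\e u(b)\ne0$, then $0<t(b)\le\e(d_A(\bar b)-\eta)$. So $\bar b$ lies in the compact set $\{d_A\ge\eta\}\setminus W$.

Choose $\chi_k$ and $O_k$ as before, now for this compact set and the family $\cB''$. Let $\widetilde\chi_k\in C_0^\infty(O_k)$ be equal to $1$ near the support of $\chi_k$. For $u\in V$, (\ref{coercive}) and (\ref{comm}) give
$$
\|D_\e u\|_{\Lambda_\e^B}\le\sum_k\|D_\e(\chi_ku)\|\le C\sum_k\|\widetilde\chi_ku\|,\qquad\|D_\e(\widetilde\chi_ku)\|\le C\|u\| .
$$
By Lemma \ref{compact}, for any $\tau>0$ the inequalities $\|\widetilde\chi_ku\|\le\tau\|D_\e(\widetilde\chi_ku)\|$ hold on a subspace of $V$ of bounded codimension. If $\tau$ is small, (\ref{low}) holds on this subspace. Therefore
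\begin{equation}\label{lower}
N_A\ge\#\Lambda_\e^A-\#\cB''-\#\cE-C .
\end{equation}
Combine (\ref{numbers}), (\ref{upper}) and (\ref{lower}). Letting $\e\to0$ and then $\eta\to0$, we obtain (\ref{goal}).
\end{proof}

\section{The spectrum of the effective operator}

We construct approximate eigenfunctions that concentrate at a point where $\Gamma_A$ meets $\Gamma_B$. We do this first in the half-disc $\Delta=\{\zeta:|\zeta|<1,\ \mathrm{Im}\,\zeta>0\}$.

\begin{lemma}\label{Weyl}
Let $\lambda>0$. There are pairs $(u_\ell,v_\ell)\in H^1(\Delta;\C^2)$ of unit $L^2$ norm, equal to zero for $|\zeta|\ge3/4$, such that $u_\ell=0$ on $(-1,0)$, $v_\ell=0$ on $(0,1)$, and
$$
\|\db u_\ell-\lambda v_\ell\|_{L^2(\Delta)}+\|\partial v_\ell+\lambda u_\ell\|_{L^2(\Delta)}\to0\qquad\text{as }\ell\to\infty .
$$
Moreover, $(u_\ell,v_\ell)\to0$ in $L^2$ outside every neighborhood of $0$.
\end{lemma}

\begin{proof}
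For large $\ell$, define $T$ by $\ell e^{T-\pi\ell}=\lambda$. Write $\zeta=e^{w-T}$, where $w=x+i\theta$, $x<T$ and $0<\theta<\pi$. The area element is $|\zeta|^2dx\,d\theta$. Consider the entire functions
$$
g(w)=\exp\Big(i\ell w-\frac{iw^2}{2\pi}-\frac{w^2}\ell\Big),\qquad k(w)=-ie^{w-\pi\ell}g(w),
$$
and set
$$
u=\frac{g(w)-g(\bar w+2\pi i)}{\zeta},\qquad v=\frac{k(\bar w)-k(w)}{\bar\zeta}.
$$
Then $u=0$ for $\theta=\pi$, and $v=0$ for $\theta=0$. Up to factors bounded above and below,
\begin{equation}\label{size}
|g(w)|\approx e^{-(\ell-x/\pi)\theta-x^2/\ell},\qquad|k(\bar w)|\approx e^{-(\ell-x/\pi)(\pi-\theta)-x^2/\ell}.
\end{equation}

Let $r=(1+|x|)/\ell$. For $|\mathrm{Im}\,w|\le2\pi$ we have $g'(w)=i\ell(1+O(r))g(w)$. A direct computation gives
$$
g(\bar w+2\pi i)=ie^{\bar w-\pi\ell}\,k(\bar w)\,e^{(4\pi^2-4\pi i\bar w)/\ell},
$$
and the last factor is bounded and equal to $1+O(r)$. Since $e^{x-\pi\ell}\le\lambda/\ell$, it follows that
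\begin{equation}\label{reflected}
|g(\bar w+2\pi i)|\le C\ell^{-1}|k(\bar w)|,\qquad|k(w)|\le C\ell^{-1}|g(w)| .
\end{equation}
By the choice of $T$, we also obtain
$$
\begin{aligned}
\bar\zeta\,\db u&=-\zeta^{-1}g'(\bar w+2\pi i)=\lambda e^{-2i\theta}(1+O(r))\,k(\bar w),\\
-\zeta\,\partial v&=\bar\zeta^{-1}k'(w)=\lambda e^{2i\theta}(1+O(r))\,g(w).
\end{aligned}
$$
Together with (\ref{reflected}), these identities give
\begin{equation}\label{residual}
|\zeta|\big(|\db u-\lambda v|+|\partial v+\lambda u|\big)\le C(r+\theta)|g(w)|+C(r+\pi-\theta)|k(\bar w)| .
\end{equation}

We have $\ell-x/\pi>0$ for all $x<T$, and $\ell-x/\pi\approx\ell$ for $|x|\le\ell$. By (\ref{size}) and (\ref{reflected}), the squared $L^2$ norm of $(u,v)$ is comparable to $\ell^{-1/2}$. The region $x>\ell$, that is, $|\zeta|>e^{\ell-T}$, contributes $O(e^{-\ell})$ to it, and $e^{\ell-T}\to0$. By (\ref{residual}) and (\ref{size}), the squared $L^2$ norms of $\db u-\lambda v$ and $\partial v+\lambda u$ are $O(\ell^{-3/2})$.

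For fixed $\ell$, the functions $u$, $v$ and their gradients decay faster than any power of $|\zeta|$ at the origin, so $u,v\in H^1(\Delta)$. It remains to multiply by a fixed radial cut-off function equal to $1$ for $|\zeta|\le1/2$, which produces an exponentially small error, and to normalize.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
The closures of $\Gamma_A$ and $\Gamma_B$ cover $\partial\Omega$, and both sets meet the outer component of $\partial\Omega$. Hence $\overline{\Gamma_A}\cap\overline{\Gamma_B}$ is not empty. This intersection is closed and countable, so it has an isolated point $x_0$. By connectedness, near $x_0$ the set $\Gamma_A$ lies on one side of $x_0$ and $\Gamma_B$ lies on the other.

Let $\Phi$ be a conformal map of $\Delta$ onto a small relative neighborhood of $x_0$ in $\Omega$, which takes $(-1,1)$ into $\partial\Omega$ and $0$ to $x_0$. We may choose $\Phi$ so that $\Phi'$ is continuous and nonzero on $\overline\Delta$. To see this, restrict and rescale the Riemann map of a simply connected $C^2$ subdomain that agrees with $\Omega$ near $x_0$, and use the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Pom}. Write $\Phi'(0)=ae^{i\beta}$ with $a>0$.

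Take $(u_\ell,v_\ell)$ from Lemma \ref{Weyl}. The pair $(\overline{v_\ell},-\overline{u_\ell})$ has the same properties, with the two half-axes exchanged. We may thus assume that $u_\ell$ is zero on the half-axis corresponding to $\Gamma_A$. Then
$$
\Psi_\ell=\big(u_\ell\circ\Phi^{-1},\ e^{i\beta}\,v_\ell\circ\Phi^{-1}\big),
$$
extended by zero to $\Omega$, belongs to the domain of $\cD_+$. Its norm is bounded below. Under $\Phi$ the operators $\partial$ and $\db$ are divided by $\Phi'$ and $\overline{\Phi'}$, respectively. Since $(u_\ell,v_\ell)$ concentrates at $0$, where $\Phi'$ is continuous,
$$
\|(\cD_+-\lambda/a)\Psi_\ell\|_{L^2(\Omega)}\to0 .
$$
So the spectrum of $\cD_+$ contains $(0,\infty)$. It is closed, and it is symmetric about $0$ because $(u,v)\mapsto(u,-v)$ anticommutes with $\cD_+$. Hence it is $\R$.

Finally, let $I$ be a nonempty open interval. Choose a continuous $F$ with compact support in $I$ that equals $1$ on a subinterval $I'$. The spectral subspace of $\cD$ for $I'$ has infinite dimension. Let $f_1,\dots,f_m$ be orthonormal vectors in it. By (\ref{conv}) and (\ref{iso}), the Gram matrix of the vectors $F(H_\e)J_\e f_k$ tends to the identity. Thus $N_\e(I)\ge m$ for small $\e$, and $m$ is arbitrary.
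\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. R. Akhmerov and C. W. J. Beenakker, \emph{Boundary conditions for Dirac fermions on a terminated honeycomb lattice}, Phys. Rev. B \textbf{77} (2008), 085423.

\bibitem{AKMP} S. Armstrong, T. Kuusi, J.-C. Mourrat, and C. Prange, \emph{Quantitative analysis of boundary layers in periodic homogenization}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 695--741.

\bibitem{BFSV} R. D. Benguria, S. Fournais, E. Stockmeyer, and H. Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on domains}, Ann. Henri Poincar\'e \textbf{18} (2017), 1371--1383.

\bibitem{Bohl1} P. Bohl, \emph{Zur Theorie der trinomischen Gleichungen}, Math. Ann. \textbf{65} (1908), 556--566.

\bibitem{Bohl2} P. Bohl, \emph{\"Uber ein in der Theorie der s\"akularen St\"orungen vorkommendes Problem}, J. Reine Angew. Math. \textbf{135} (1909), 189--283.

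\bibitem{BF} L. Brey and H. A. Fertig, \emph{Electronic states of graphene nanoribbons studied with the Dirac equation}, Phys. Rev. B \textbf{73} (2006), 235411.

\bibitem{CD} L. A. Coburn and R. G. Douglas, \emph{Translation operators on the half-line}, Proc. Nat. Acad. Sci. U.S.A. \textbf{62} (1969), 1010--1013.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{A class of nonharmonic Fourier series}, Trans. Amer. Math. Soc. \textbf{72} (1952), 341--366.

\bibitem{FFW} C. L. Fefferman, S. Fliss, and M. I. Weinstein, \emph{Discrete honeycombs, rational edges, and edge states}, Comm. Pure Appl. Math. \textbf{77} (2024), 1575--1634.

\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Wave packets in honeycomb structures and two-dimensional Dirac equations}, Comm. Math. Phys. \textbf{326} (2014), 251--286.

\bibitem{GM} D. G\'erard-Varet and N. Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. \textbf{209} (2012), 133--178.

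\bibitem{HNP} S. V. Hru\v{s}\v{c}\"ev, N. K. Nikol'skii, and B. S. Pavlov, \emph{Unconditional bases of exponentials and of reproducing kernels}, Lecture Notes in Math. \textbf{864}, Springer, 1981, 214--335.

\bibitem{NFDD} K. Nakada, M. Fujita, G. Dresselhaus, and M. S. Dresselhaus, \emph{Edge state in graphene ribbons: nanometer size effect and edge shape dependence}, Phys. Rev. B \textbf{54} (1996), 17954--17961.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Schmidt} K. M. Schmidt, \emph{A remark on boundary value problems for the Dirac operator}, Quart. J. Math. Oxford Ser. (2) \textbf{46} (1995), 509--516.

\bibitem{SZ} Z. Shen and J. Zhuge, \emph{Boundary layers in periodic homogenization of Neumann problems}, Comm. Pure Appl. Math. \textbf{71} (2018), 2163--2219; arXiv:1610.05273.

\bibitem{TW} T. Theobald and T. de Wolff, \emph{Norms of roots of trinomials}, Math. Ann. \textbf{366} (2016), 219--247.

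\bibitem{WAG} M. Wimmer, A. R. Akhmerov, and F. Guinea, \emph{Robustness of edge states in graphene quantum dots}, Phys. Rev. B \textbf{82} (2010), 045409.

\end{thebibliography}

\end{document}
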